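\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{problem}{Rigidity problem}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ak}{AK}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\K}{\mathbf{k}}
\newcommand{\f}{\varphi}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}

\begin{document}
\title{On the rigidity of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
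\maketitle

\begin{abstract}
We work over an algebraically closed field $\K$ of any characteristic.
For an affine domain $A$ of transcendence degree 2, we prove that
$\ak(A\otimes B)=\ak(A)\otimes\ak(B)$ for all rigid affine domains $B$ if
and only if $\ak(A)\ne\K$. In particular, the product of a rigid surface
with a rigid affine variety is rigid. The bound on the dimension is sharp:
we construct two smooth rigid affine varieties, one of them a threefold,
whose product is not rigid.
\end{abstract}

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of arbitrary
characteristic. Rings are commutative $\K$-algebras, and tensor products
and transcendence degrees are taken over $\K$. The AK invariant, or
Makar-Limanov invariant, of a domain $A$ is the subring $\ak(A)$ of
elements fixed by every action of the additive group. The domain is
\emph{rigid} if $\ak(A)=A$. Our subject is the following

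\begin{problem}
Let $A$ and $B$ be rigid affine domains. Must $A\otimes B$ be rigid?
\end{problem}

A.~Crachiola and L.~Makar-Limanov~\cite{CML} gave a positive answer when
$\trdeg(A)=1$. They proved the formula
\begin{equation}\label{E:formula}
\ak(A\otimes B)=\ak(A)\otimes\ak(B)
\end{equation}
for every domain $B$, provided that $A$ is affine, $\trdeg(A)=1$ and
$\ak(A)\ne\K$. They left larger domains open. Their semi-rigidity
theorem~\cite[Theorem 3.1]{CML2} gives (\ref{E:formula}) also for
$A=\K[x]$ and $B$ rigid and affine.

The formula does not extend to surfaces with $B$ unrestricted.
A.~Dubouloz~\cite{Dub15} found a rigid surface whose product with the
affine plane has trivial AK invariant. Many more products with unexpected
additive group actions have recently been given by S.~Gaifullin and
M.~Petrov~\cite{GP} and by S.~Gaifullin, A.~Pal, and
A.~Perepechko~\cite{GPP}. In these examples one factor already carries an
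action, so they do not decide the rigidity problem. In the positive
direction, the argument of S.~Iitaka and T.~Fujita~\cite{IF} applies to a
factor of nonnegative logarithmic Kodaira dimension. It says nothing about
rigid varieties which, like Dubouloz's surface, are covered by affine
lines.

We determine exactly which surfaces satisfy (\ref{E:formula}) for all
rigid $B$, and we show that the rigidity problem has a negative answer in
the next dimension.

\begin{thmA}
Let $A$ be an affine domain with $\trdeg(A)=2$. If $\ak(A)\ne\K$, then
\[
\ak(A\otimes B)=\ak(A)\otimes\ak(B)
\]
for every rigid domain $B$ of finite transcendence degree. If $\ak(A)=\K$,
then this formula fails for some smooth rigid affine domain $B$.
\end{thmA}

\begin{thmB}
There are smooth rigid affine domains $A$ and $B$ with $\trdeg(A)=3$ such
that $A\otimes B$ is not rigid.
\end{thmB}

The threefold in Theorem B is the third symmetric power of an elliptic
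curve with one point removed. Together, the theorems say that a rigid
domain is guaranteed to preserve rigidity by its size alone precisely when
its transcendence degree is at most 2.

\section{Exponential maps and valuations}
An \emph{exponential map} on a domain $S$ is a homomorphism
$\f=\f_t:S\to S[t]$ such that $\f_0$ is the identity and
$\f_s\f_t=\f_{s+t}$. We write $\f(b)=\sum_i D^i(b)t^i$ and
$\deg_\f(b)=\deg_t\f(b)$. The ring of invariants is $S^\f$, and $\ak(S)$
is the intersection of all these rings. To \emph{fix} a set means to fix
each of its elements. An exponential map extends to any localization at
invariants. If $\kappa\in S^\f\setminus0$, then $\f_{\kappa t}$ is an
exponential map with the same invariants.

We use the following known facts.

\begin{lemma}\label{L:facts}
Let $\f$ be a nontrivial exponential map on a domain $S$.
\begin{enumerate}
\item[(a)] $S^\f$ is algebraically closed in $S$ and contains every factor
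of each of its nonzero elements.
\item[(b)] Let $s$ have minimal positive $\f$-degree, and let $c$ be the
leading coefficient of $\f(s)$. Then $c\in S^\f$, and
$S[c^{-1}]=S^\f[c^{-1}][s]$ is a polynomial ring in $s$.
\item[(c)] If $S=K[z_1,z_2]$, where $K$ is a field fixed by $\f$, then
$S^\f=K[\ell]$ for a coordinate $\ell$ of $S$.
\end{enumerate}
\end{lemma}

For (a) and (b) see~\cite[Lemmas 2.1 and 2.2]{CML}. Part (c) is due to
R.~Rentschler, M.~Miyanishi, and H.~Kojima; see~\cite[Theorem 1.1]{Kur}.

Our valuations are trivial on $\K$ and take values in $\mathbf Q$ or in
the lexicographically ordered group $\mathbf Q^2$. Given a valuation $\nu$
on $S$, let $\gr S$ be the associated graded domain and $\bar b$ the
initial form of $b$. Call $\nu$ \emph{finitely determined} if there is a
finite set $G\subset S\setminus0$, containing a transcendence basis, such
that $\nu$ is the only valuation $\nu'$ with $\nu'\le\nu$ on $S$ and
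$\nu'=\nu$ on $G$. The next lemma is the homogenization technique
of~\cite{DHM}, in a form which does not require $\gr S$ to be affine.

\begin{lemma}\label{L:gr}
Let $\nu$ be finitely determined and let $\f$ be a nontrivial exponential
map on $S$. Then $\gr S$ has a nontrivial exponential map $\bar\f$,
homogeneous for a suitable degree of $t$, which fixes $\bar b$ for every
$b\in S^\f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:facts}(a), $\f$ does not fix $G$. Let $\omega$ be the
largest of the values $(\nu(b)-\nu(D^ib))/i$, where $b\in G$, $i\ge1$ and
$D^ib\ne0$. Extend $\nu$ to $S[t]$ by
$\nu(\sum b_it^i)=\min(\nu(b_i)+i\omega)$. The valuation $\nu\circ\f$ is
at most $\nu$ and agrees with $\nu$ on $G$, so it equals $\nu$. Hence $\f$
induces a graded homomorphism $\bar\f:\gr S\to(\gr S)[t]$, which inherits
both axioms. It is nontrivial because $\omega$ is attained.
\end{proof}

By homogeneity, the $\bar\f$-degree of an element is the maximum of the
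$\bar\f$-degrees of its homogeneous components. In particular the ring of
$\bar\f$-invariants is graded.

Let $E$ be an irreducible curve on a normal surface $Y$. Let $q$ be a
point at which both are smooth, and let $\xi$ be a local equation of $E$
at $q$. Besides $\ord_E$ we consider the \emph{flag valuation}
$a\mapsto(i,j)\in\Z^2$, where $i=\ord_E(a)$ and $j$ is the order at $q$ of
$(a\xi^{-i})|_E$.

\begin{lemma}\label{L:flag}
Let $A$ be a domain with fraction field $\K(Y)$ which is contained in an
affine subalgebra of $\K(Y)$. Let $B$ be a domain of finite transcendence
degree. Let $\nu$ be $\ord_E$ or a flag valuation, and set
$\nu(\sum a_i\otimes b_i)=\min\nu(a_i)$ when the $b_i$ are linearly
independent.
\begin{enumerate}
\item[(a)] $\nu$ is a finitely determined valuation on $A\otimes B$, with
graded ring $\gr A\otimes B$.
\item[(b)] Suppose that $\nu$ is a flag valuation, $B$ is rigid, and $\f$
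is a nontrivial exponential map on $A\otimes B$. Then some nonzero linear
form $\rho:\Z^2\to\Z$ is nonnegative on $\nu(A\setminus0)$ and vanishes on
$\nu(f)$ for every nonzero invariant $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The graded ring is $\gr A\otimes B$. This is a domain, so $\nu$ is a
valuation. Take an affine neighborhood $U$ of $q$ on which the ideals of
$E$ and $q$ are $(\xi)$ and $(\xi,\eta)$. Choose $\theta\in\OO(U)$ with
$A\subseteq\OO(U)[\theta^{-1}]$, and an affine subalgebra $B_1$ over which
$B$ is algebraic. Let $G$ consist of generators of $B_1$, together with
numerators and denominators in $A$ for $\xi,\eta,\theta$ and for
generators of $\OO(U)$.

Suppose $\nu'\le\nu$, with equality on $G$. Then $\nu'\ge0$ on $B_1$ and
on $\OO(U)$. Thus $\nu'$ is trivial on $B_1$, and hence on $B$. An element
of $\OO(U)$ with flag value $(i,j)$ lies in the ideal
$\xi^i(\eta^j,\xi)$. So $\nu'\ge\nu$ on $\OO(U)$, hence on $A$, and hence
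on $A\otimes B$.

(b): Here $\gr A$ is the algebra of the monoid
$\Sigma=\nu(A\setminus0)$, which generates $\Z^2$. Denote its monomials by
$\chi^m$. The additive function $\rho(m)=\deg_{\bar\f}(\chi^m)\ge0$
extends to a linear form. If $f\neq 0$ is invariant, then so is
$\bar f=\chi^{\nu(f)}\otimes b$, and $\rho(\nu(f))=0$ by
Lemma~\ref{L:facts}(a). Suppose that $\rho=0$. Then $\bar\f$ fixes
$\gr A$, and setting every $\chi^m$ equal to 1 gives an exponential map on
$B$. For $b\in B$, each coefficient of $\bar\f(b)$ is a single monomial
times an element of $B$. So this map is nontrivial, contrary to the
rigidity of $B$.
\end{proof}

\section{Corollaries of the main results}
We record two consequences before turning to the proofs.

\begin{corollary}
Let $n\ge1$. The tensor product $A\otimes B$ is rigid for all rigid affine
domains $A$ and $B$ with $\trdeg(A)=n$ if and only if $n\le2$. In
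particular, any finite product of rigid affine curves and surfaces is
rigid.
\end{corollary}

\begin{proof}
The case $n=1$ is in~\cite{CML}, and the case $n=2$ is in Theorem A. For
$n\ge3$, tensor the domain $A$ of Theorem B with $n-3$ copies of
$\K[x,x^{-1}]$. It stays rigid by the case $n=1$.
\end{proof}

\begin{corollary}
Let $A$ be an affine domain with $\trdeg(A)=2$ and $\ak(A)\cong\K[x]$. If
$B_1$ and $B_2$ are rigid affine domains and
$A\otimes B_1\cong A\otimes B_2$, then $B_1\cong B_2$.
\end{corollary}

\begin{proof}
Theorem A gives $\ak(A\otimes B_i)\cong B_i[x]$, and the semi-rigidity
theorem gives $\ak(B_i[x])=B_i$.
\end{proof}

\begin{remarks}
(1) The last corollary applies to the complex Danielewski surfaces
$x^ny=z^2-1$ with $n\ge2$, by~\cite{ML}.\\
(2) Theorem A contains the semi-rigidity theorem. Indeed, an exponential
map on $B[x]$ extends to $\K[x,y,y^{-1}]\otimes B$, and so it must fix
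$B$.\\
(3) The domain $B$ which we construct for Theorem B has large dimension.
We do not know whether it too can be taken of dimension 3.
\end{remarks}

\section{Proof of the formula for surfaces}
Let $A$ be an affine domain with $\trdeg(A)=2$, let $X=\Spec(A)$, and let
$B$ be a rigid domain with $\trdeg(B)=n<\infty$. Exponential maps on $A$
extend to $A\otimes B$, so $\ak(A\otimes B)\subseteq\ak(A)\otimes B$.

Equality holds if every exponential map on $A\otimes B$ fixes $B$, as
in~\cite[Lemma 4.1]{CML}. Indeed, a map which fixes $B$ restricts to
$A\otimes B_1$ for some affine $B_1\subseteq B$. If it moves $a\in A$,
then so does the exponential map on $A$ obtained by reducing modulo a
general maximal ideal of $B_1$.

We therefore assume that an exponential map $\f$ on $A\otimes B$ does not
fix $B$. The first assertion of Theorem A will follow once we show that
$\ak(A)=\K$. Note that $(A\otimes B)^\f$ has transcendence degree $n+1$.

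\begin{lemma}\label{L:divisor}
There are an invariant $f=\sum_{i=1}^r a_i\otimes b_i$, with linearly
independent $b_i$, and a curve $E$ on a normal projective model of $X$,
such that $(a_1:\dots:a_r)$ is nonconstant on $E$ and some element of $A$
has a pole along $E$.
\end{lemma}

\begin{proof}
If the tensors $f$ and $f+1$ both have rank at most 1, then
$f\in A\cup B$. So if all invariants had rank at most 1, then
$(A\otimes B)^\f$ would lie in $A$ or in $B$. By its transcendence degree
and Lemma~\ref{L:facts}(a), it would equal $A$. Reduction modulo a general
maximal ideal of $A$ would then contradict the rigidity of $B$.

Take an invariant $f$ of rank $r\ge2$. Let $X'$ be the closure of $X$ in a
projective space, with $X'\setminus X$ a hyperplane section. Let
$Y\to X'$ be a birational morphism from a normal projective surface on
which $(a_1:\dots:a_r)$ is a morphism to $\PP^{r-1}$. The preimage of a
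general hyperplane is a complete curve which is not contracted in $X'$. As
$X$ is affine, this curve meets the preimage of $X'\setminus X$. So some
component $E$ of the latter is not mapped to a point of $\PP^{r-1}$.
\end{proof}

Use $\ord_E$ to form
\[
R=\gr A=\bigoplus_m R_mT^m\subseteq\K(E)[T,T^{-1}],
\]
where $m$ is the order of the pole along $E$. Then $R_m\ne0$ for some
$m>0$. The fraction field of $R$ is $\K(E)(T)$, and
$R\subseteq\OO(E_0)[T,T^{-1}]$ for a small affine open set $E_0$ of $E$.
From now on $E$ denotes the smooth projective model of the curve.

Lemmas~\ref{L:gr} and~\ref{L:flag}(a) give a homogeneous exponential map
$\bar\f$ on $R\otimes B$. It fixes
$\bar f=\sum r_iT^{m_0}\otimes b_i$, where the $r_i$ span a space
$V\subseteq R_{m_0}$ of dimension at least 2.

For each $q\in E$, apply Lemma~\ref{L:flag}(b) to $R$ and $\bar\f$, using
the curve $T=\infty$ on $E\times\PP^1$ and its point $q$. We obtain
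coprime integers $\alpha_q,\beta_q$ such that
\[
\rho_q(rT^m)=\alpha_qm+\beta_q\ord_q(r)
\]
is nonnegative for all nonzero $r\in R_m\otimes B$, and is zero if $rT^m$
is $\bar\f$-invariant. Here $\ord_q$ of a tensor is the minimum over its
coefficients in $\K(E)$.

\begin{lemma}\label{L:cone}
Every $\beta_q$ is positive. The ring $R$ is affine, with $R_0=\K$ and
$R_m=0$ for $m<0$. Its normalization is
$\tilde R=\bigoplus_{m\ge0}H^0(E,\lfloor m\mathcal N\rfloor)T^m$, where
$\mathcal N=\sum_q(\alpha_q/\beta_q)\,q$.
\end{lemma}

\begin{proof}
Let $o_q$ be the least order at $q$ of an element of $V$. Then
$\alpha_qm_0+\beta_qo_q=0$. Since $V$ also contains a nonzero element of
larger order, $\beta_q\ge0$.

Suppose that $\beta_q=0$. Then $\alpha_q>0$. So $R_m=0$ for $m<0$, and all
$\bar\f$-invariants have degree 0. Thus
$(A\otimes B)^\f\subseteq A_0\otimes B$, where
$A_0=\{a\in A\mid\ord_E(a)\ge0\}$ is isomorphic to $R_0\subseteq\K(E)$.
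Comparing transcendence degrees, we see that $A_0\otimes B$ is algebraic
over $(A\otimes B)^\f$. Then $\f$ fixes $B$, a contradiction.

So all $\beta_q>0$. The space $V$ is a linear system without base points
for the divisor $-\sum o_qq$, which therefore has positive degree. It
follows that $m_0\ne0$, that $\mathcal N$ is a finite sum, and that
$m_0\mathcal N=-\sum o_qq$. The inequalities $\rho_q\ge0$ say that
$R_m\subseteq H^0(E,\lfloor m\mathcal N\rfloor)$ for all $m$. As
$R_m\ne0$ for some $m>0$, we get $\deg\mathcal N>0$ and $m_0>0$. Hence
$R\subseteq\tilde R$. Finally, the normal domain $\tilde R$ is a finite
module over $\K[VT^{m_0}]\subseteq R$, because $V$ has no base points.
\end{proof}

The next lemma is the central step. For an action on the graded surface
itself, restrictions of this kind are known from~\cite{FZ}.

\begin{lemma}\label{L:onepoint}
The curve $E$ is rational, $\Spec(R)$ is smooth away from its vertex, and
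$\beta_q>1$ for at most one point $q$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $(R\otimes B)^{\bar\f}$, and choose a
homogeneous $s$ of minimal positive $\bar\f$-degree. By
Lemma~\ref{L:facts}(b), the localization of $R\otimes B$ at its nonzero
invariants is $K[s]$. Taking the minimum over homogeneous components makes
$\rho_q$ a valuation. It is trivial on $K$, nonnegative on $K[s]$, and
nontrivial on $\K(E)$. So the subfield $\K(E)$ of $K(s)$ does not lie in
$K$. This gives a nonconstant map $\PP^1_K\to E_K$, and $E$ is rational.

Let $\mathfrak p_q$ be the center of $\rho_q$ on $R$. The localization of
$R\otimes B$ at $\mathfrak p_q\otimes B$ is a local ring of $K[s]$, so it
is regular. It is faithfully flat over $R_{\mathfrak p_q}$, which is
therefore regular too. By Lemma~\ref{L:cone}, every homogeneous prime of
height one in $R$ is some $\mathfrak p_q$. The singular locus is
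homogeneous, so it contains at most the vertex.

Suppose that $\beta_q>1$. A homogeneous element on which $\rho_q$ vanishes
has degree divisible by $\beta_q$. This applies to all homogeneous
invariants. Their degrees and the degree of $s$ together generate $\Z$, so
$\rho_q(s)>0$. Thus $\rho_q$ is equivalent to the $s$-adic valuation of
$K(s)$, whose restriction to $\K(E)$ determines $q$.
\end{proof}

\begin{lemma}\label{L:chain}
The surface $X$ has finitely many singular points, and the normalization
$\tilde A$ of $A$ has only constant units. A resolution of $X$ is the
complement in a smooth projective surface of a transversal chain
$C_0,\dots,C_l$ of smooth rational curves, with $l\ge1$ and $C_0^2=0$.
\end{lemma}

\begin{proof}
Let $\hat A=\bigoplus_{m\ge0}\{a\in A\mid\ord_E(a)\ge-m\}\tau^m$. Then
$\hat A/(\tau)=R$, so $\hat A$ is affine. The projective surface
$\bar X=\Proj(\hat A)$ is the union of $X$ and the curve $\Proj(R)=E$,
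which supports an ample divisor.

Fix $q\in E$, and invert the homogeneous elements of $\hat A$ which do not
vanish at $q$. By Lemma~\ref{L:onepoint}, the resulting ring modulo $\tau$
is spanned by all $rT^m$ with $r\in\K(E)$ and $\rho_q(rT^m)\ge0$. Choose
homogeneous elements $F$ and $Z$ whose images have $\rho_q$-values 0 and
1, with $\deg F=\beta_q$. Then $\deg Z$ is prime to $\beta_q$, the element
$F$ is a unit, and $\tau,Z$ is a regular sequence with quotient
$\K[F^{\pm1}]$. So our ring agrees with $\K[F^{\pm1},\tau,Z]$ modulo every
power of $(\tau,Z)$. Passing to degree 0, we find that $(\bar X,E)$ is
formally isomorphic at $q$ to a toric surface germ of index $\beta_q$
together with one of its two invariant curves.

Hence $\bar X$ is smooth along $E$, except possibly for one isolated toric
singularity. Every curve on $\bar X$ meets $E$, so the singular locus is
finite. The units of $\tilde A$ are constant because the boundary is
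irreducible.

Resolve the singularities of $X$, and take the minimal resolution of the
toric point if there is one~\cite[\S2.6]{Ful}. This point is replaced by a
chain of rational curves, one end of which meets the strict transform
$C_0$ of $E$ transversally. The exceptional curves have coefficients less
than 1 in the pullback of $E$. So $C_0^2>E^2-1>-1$, that is, $C_0^2\ge0$.
If there is no toric point, then $C_0^2=E^2>0$. Now blow up the point
where $C_0$ meets the rest of the chain, or any point of $C_0$ if it is
alone, and repeat until $C_0^2=0$.
\end{proof}

To finish we use an argument of M.~Gizatullin~\cite{Giz}; see
also~\cite{Dub04,FKZ}. We include it since $A$ need not be normal and the
characteristic is arbitrary.

The curve $C_0$ is the fiber at infinity of a $\PP^1$-fibration $h$ over
$\PP^1$. The curve $C_1$ is a section, and the other $C_i$ lie in fibers.
Thus $h\in\tilde A$, and $\tilde A[P^{-1}]=\K[h,P^{-1}][x]$ for some
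$x$ and some nonzero $P\in\K[h]$. As $X$ has finitely many singular
points, we may take $P$ in the conductor of $A$. For large $j$, the
exponential map $x\mapsto x+P^jt$ then restricts to $A$. Therefore
\[
\ak(A)\subseteq\K(h)\cap\tilde A=\K[h],
\]
where the equality holds because no $h-\lambda$ with $\lambda\in\K$ is a
unit.

We may change the chain by blowing up a point on a component of
self-intersection 0 and contracting the strict transform of that
component. At $C_0$ this changes $C_1^2$ by $\pm1$ as we please. So we may
assume from the start that the self-intersections are
$(0,0,w_2,\dots,w_l)$. At a node of an inner component, the operation
changes $(w,0,w')$ into $(w\pm1,0,w'\mp1)$. Repeating it gives
$(w_2,0,0,w_3,\dots,w_l)$ and eventually $(w_2,\dots,w_l,0,0)$, with $C_0$
still the first curve. The last curve now defines a second fibration $h'$,
and $\ak(A)\subseteq\K[h']$ as before. But $h$ has a pole along $C_0$ and
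$h'$ does not. Hence $\ak(A)\subseteq\K[h]\cap\K[h']=\K$. This proves the
first assertion of Theorem A.

\section{A family of rigid domains}\label{S:family}
Both remaining assertions come from one construction. Let $P$ be a smooth
projective curve, and let $\MM$ be a globally generated line bundle of
positive degree on $P$. Put
\[
L=\bigoplus_{i\ge0}L_i,\qquad L_i=H^0(P,\MM^i),\qquad c=1+\deg\MM.
\]
The normal cone $\Spec(L)$ is smooth away from its vertex. Call two
vectors $F_1,F_2\in(L_1)^N$ \emph{admissible} if, for every nonzero
$\lambda\in\K^2$, the $N$ entries of
$F_\lambda=\lambda_1F_1+\lambda_2F_2$ are linearly independent over $\K$.
Equivalently, the values of each $F_\lambda$ on $\Spec(L)$ span $\K^N$.

Fix an admissible pair. Grade $R=L[\tau,y_1,\dots,y_N,z_1,z_2]$ by $\Z^3$,
giving $L_1$, $y_i$, $z_i$ and $\tau$ the respective degrees
\[
(1,0,0),\qquad(0,1,0),\qquad(0,0,1),\qquad(1,-1,1).
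\]
The entries $u_1,\dots,u_N$ of the vector
\[
u=\tau y-z_1F_1-z_2F_2
\]
have degree $(1,0,1)$. We have $R\subseteq K[z_1,z_2]$, where
$K=\Frac(L[\tau,u])$. Our first aim is to show that exponential maps on
this plane have no invariants in a certain cone of degrees.

\begin{lemma}\label{L:jets}
Let $\K[x]$ be a polynomial ring in several variables. Let
$r=\sum\phi_i\psi_i$, where $\psi_i\in\K[x]$ and the
$\phi_i\in L_{\le\gamma}$ are linearly independent. Let $\mathfrak m$ be a
maximal ideal of $L$ other than the vertex, and let $\mathfrak a$ be an
ideal of $\K[x]$. If $r\in(\mathfrak m+\mathfrak a)^mL_{\mathfrak m}[x]$
with $m\ge c\gamma$, then every $\psi_i$ lies in
$\mathfrak a^{m-c\gamma}$.
\end{lemma}

\begin{proof}
Near $\mathfrak m$ the cone is the product of an open subset of $P$ and a
punctured line with coordinate $T$. A nonzero element of $L_{\le\gamma}$
has the form $\sum_{j\le\gamma}s_jT^j$, and each nonzero $s_j$ vanishes to
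order at most $\gamma\deg\MM$ at the given point of $P$. So the element
has order at most $c\gamma$ at $\mathfrak m$. Consequently some linear
form on $L_{\mathfrak m}/\mathfrak m^{c\gamma+1}$ is 1 on $\phi_i$ and 0
on the other $\phi_j$. Apply it to the coefficients of $r$.
\end{proof}

\begin{lemma}\label{L:plane}
Let $r\in R$ be nonzero and homogeneous of degree $(\gamma,\alpha,\beta)$,
where
\[
\beta>8N(c+1)\gamma\qquad\text{and}\qquad
\tfrac94\beta\le\alpha\le\tfrac52\beta.
\]
Then no nontrivial exponential map on $K[z_1,z_2]$ fixes both $K$ and $r$.
\end{lemma}

\begin{proof}
Suppose that one does. We have $r=\sum_{j=0}^\gamma\tau^jr_j$, where $r_j$
has coefficients in $L_{\gamma-j}$, degree $\alpha+j$ in $y$, and degree
$\beta-j$ in $z$. Replace $z,u,r$ by $z/\tau,u/\tau,r/\tau^\beta$. This
removes $\tau$ from the formulas for $u$ and $r$. We remove it from the
exponential map by giving it a general value in $\K$.

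Now $u=y-z_1F_1-z_2F_2$ and $K=\Lambda(u)$, where $\Lambda=\Frac(L)$. The
element $r$ is a form of degree $\alpha+\beta$ in $y,z$ with coefficients
in $L_{\le\gamma}$. Each of its terms has $z$-degree between
$\beta-\gamma$ and $\beta$.

By Lemma~\ref{L:facts}(c), $r\in K[\ell]$ for a coordinate $\ell$. We may
assume that $\ell$ vanishes at $z=0$ and is an irreducible element of
$\Lambda[u,z]=\Lambda[y,z]$. A coordinate has nonzero linear part, so
Gauss's lemma gives
\[
r=\ell^mr',\qquad r'\equiv r_*(u)\pmod\ell,\qquad
\beta-\gamma\le m\le\beta,
\]
in $\Lambda[y,z]$, where $r_*$ is a nonzero polynomial over $\Lambda$ in
$N$ variables. Comparing $z$-degrees in the variables $y,z$, we find that
$\ell=b_1(y)z_1+b_2(y)z_2$ and $\deg_zr'\le\gamma$. Both $\ell$ and $r'$
are forms in $y,z$. Since $\alpha+\beta<4m$, the degree of $\ell$ is at
most 3. So $r'$ and $r_*$ are forms of degree
\begin{equation}\label{E:delta}
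\delta\ge\alpha-2\beta\ge\beta/4>N(c+1)\gamma.
\end{equation}

Scale $\ell$ so that one of its coefficients is 1, and let $\ell_q$ be its
specialization at a general point $q\in\Spec(L)$. Write
$r=\sum\phi_i\psi_i$ as in Lemma~\ref{L:jets}, with $\psi_1\ne0$. That
lemma, with $\mathfrak a=(\ell_q)$, shows that $\ell_q$ divides $\psi_1$.
There are thus finitely many possibilities for $\ell_q$, and so
$\ell\in\K[y,z]$. It follows that $r'$ and $r_*$ have coefficients in
$L_{\le\gamma}$.

Choose a nonzero $\lambda\in\K^2$ and an irreducible subvariety
$Z\subseteq\K^N$ of codimension at most 1 on which
$\lambda_1b_1+\lambda_2b_2$ vanishes. This is possible whether or not the
forms $b_i$ are constant. For $y\in Z$ we have
\[
r_*(y-sF_\lambda)=r'(y,s\lambda),
\]
and the right side has degree at most $\gamma$ in $s$. If $Z\ne\K^N$, the
vectors $v$ with $Z+\K v=Z$ form a proper subspace. By admissibility,
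$Z+\K F_\lambda(q)$ is therefore dense in $\K^N$ for general $q$. Hence
the specialization of $r_*$ at $q$ has degree at most $\gamma$ on every
line with direction $F_\lambda(q)$. Being a form of degree $\delta$, it
has multiplicity at least $\delta-\gamma$ at the point $F_\lambda(q)$.

Thus $r_*$ lies in the $(\delta-\gamma)$th power of the ideal of $L[u]$
generated by the entries of $u-F_\lambda$. By Lemma~\ref{L:jets}, a single
nonzero form $\psi\in\K[u]$ of degree $\delta$ has multiplicity at least
$\delta-(c+1)\gamma$ at $F_\lambda(q)$ for all $q$ other than the vertex.
Take a basis of $\K^N$ among these points. In the corresponding
coordinates, $\psi$ has degree at most $(c+1)\gamma$ in each variable.
This contradicts (\ref{E:delta}).
\end{proof}

Choose $\sigma_0,\sigma_1,\sigma_2\in L_1$, no two with a common zero on
$P$. Choose integers $M>8N(c+1)$ and $e\ge4(N+3)$ which are nonzero in
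$\K$. Set
\[
H=(1,5M,2M),\qquad g=(\sigma_0y_1^{5M}z_1^{2M})^e,\qquad
h=\sigma_1\sigma_2\tau u_1\cdots u_N.
\]
Then $\deg g=eH$ and $\deg h=(N+3,-1,N+1)$. In the normal domain $R$, no
prime of height one contains both $h$ and $g$. The same holds for $h$ and
$g-1$, since the minimal primes of $h$ are homogeneous. So we have the
following subrings of $R[h^{-1}]$:
\[
R'=R[w]/(h^2w-g+1),\qquad R''=R[w]/(h^2w-g).
\]
The ring $R'$ is graded by $\Z^3/\Z H\cong\Z^2$. \emph{We define $B$ to be
its part of degree zero.} The equation of $R'$ and its degeneration to
$R''$ are modeled on the treatment of Danielewski surfaces in~\cite{ML}.
The selection of a ray of degrees is in the spirit of the polar cylinders
of~\cite{KPZ}.

\begin{lemma}\label{L:rigid}
$B$ is a smooth rigid affine domain of dimension $N+3$.
\end{lemma}

\begin{proof}
The variety $\Spec(R')$ is smooth where $h\ne0$. Where $h=0$ we have
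$g=1$. There $\sigma_0\ne0$, and the derivative of the equation with
respect to $y_1$ or $z_1$ is nonzero. So $\Spec(R')$ is smooth. At each
point, either $\sigma_1,\tau,u_1$ are all nonzero or $\sigma_0,y_1,z_1$
are all nonzero, and the degrees of each triple form a basis of $\Z^3$.
Thus the two-dimensional torus defined by the grading acts with trivial
stabilizer schemes. All its orbits are then closed, and
$\Spec(R')\to\Spec(B)$ is a principal bundle. So $B$ is smooth and affine
of dimension $N+3$.

Suppose that $\f$ is a nontrivial exponential map on $B$. It extends to
$R'$. Indeed, $\operatorname{Pic}(B[t])=\operatorname{Pic}(B)$, so the two
pullbacks of the torus bundle to $\Spec(B[t])$ are isomorphic. Units of
polynomial rings over $B$ lie in $B$. Hence there is a unique isomorphism
which is the identity at $t=0$, and it satisfies the group law.

Let $-\nu$ be the degree function on $R[h^{-1}]$ given by the first
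coordinate of the grading. It is nonnegative on $R\setminus 0$, and its
value on $w$ is $e-2(N+3)\ge2(N+3)$. Represent a nonzero element of $R'$
by a polynomial in $R[w]$ of least possible degree. The leading form of
that polynomial is not divisible by $h^2w-g$, so its image in $R''$ is
nonzero. This shows that $\gr R'=R''$. It also shows that $\nu$ is
finitely determined on $R'$, with $G$ consisting of $w$ and homogeneous
generators of $R$. So we obtain a nontrivial exponential map $\bar\f$ on
$R''$.

At a point of $\Spec(R'')$ where $h=0$, the equation $h^2w-g$ lies in the
square of the maximal ideal, so the point is singular. The smooth locus is
a union of orbits, and $h$ has no zeros there. Thus $h$ is constant on
these orbits, and so it is invariant. By Lemma~\ref{L:facts}(a), $\bar\f$
fixes $\sigma_1,\sigma_2,\tau$ and the $u_i$. It fixes $L$, which is
algebraic over $\K[\sigma_1,\sigma_2]$. Hence $\bar\f$ extends to
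$K[z_1,z_2]$ and fixes $K$.

Take a nonconstant $b\in B^\f$. Then $\bar b$ has degree $nH$ with
$n\ge0$. The part of $R''$ of degree $(0,0,0)$ is $\K$, and no nonzero
element of $R'$ has positive $\nu$-value, so $n>0$. Write
$\bar b=\sum_{j\le J}r_jw^j$ with homogeneous terms and $r_J\neq 0$. The
first coordinate of the degree gives $2J(N+3)\le n$. The invariant
$r=h^{2J}\bar b$ lies in $R$, and its degree $(\gamma,\alpha,\beta)$
satisfies
\[
\gamma\le2n,\qquad(5M-1)n\le\alpha\le5Mn,\qquad2Mn\le\beta\le(2M+1)n.
\]
This contradicts Lemma~\ref{L:plane}.
\end{proof}

Next we produce exponential maps on tensor products with $B$. Let
$A\subseteq A'$ be affine domains, and let $W\subseteq A$ be a subspace
with basis $a_1,\dots,a_N$. This basis lets us regard $F_1$ and $F_2$ as
elements of $W\otimes L_1$.

\begin{lemma}\label{L:action}
Suppose that $\mu\in A'$ has the following properties.
\begin{enumerate}
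\item[(i)] For each $a\in A'$, we have $a\mu^jW^i\subseteq A$ whenever
$j\ge0$ and $i-2j$ is large enough.
\item[(ii)] The element $\Delta=(F_1+\mu F_2)/\sigma_1$ of
$A'\otimes\K(P)$ is nonzero, and some exponential map $\theta$ on this
ring fixes $\K(P)$, $\mu$ and $\Delta$, but does not fix $W$.
\end{enumerate}
Then some exponential map on $A\otimes B$ does not fix $B$.
\end{lemma}

\begin{proof}
Put $f=\sum a_jy_j$ and $\ell=z_2-\mu z_1$. Then
\[
\tau f=\sum a_ju_j+\sigma_1\Delta z_1+F_2\ell.
\]
Let $S$ be the localization of $A'\otimes R$ at $h$, at $\sigma_1\Delta$,
and at the nonzero homogeneous elements of $L$. It contains $A\otimes R'$.
The displayed equation lets us use $f,\ell$ as variables in place of
$z_1,z_2$:
\[
S=(A'\otimes\K(P))[\Delta^{-1}]
[\sigma_1^{\pm1},\tau^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1},f,\ell].
\]
Extend $\theta=\sum D^it^i$ to $S$ by fixing all these variables. The
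extension preserves the $\Z^3$-grading, in which $A'$ has degree zero.

Let $b$ run through a finite set of generators of $A\otimes R'$. The
elements we inverted are homogeneous invariants. So some nonzero
homogeneous invariant $\kappa_0\in A'\otimes R$ multiplies every $D^i(b)$
into $A'\otimes R$. Let $(\gamma,\alpha,\beta)$ be its degree, and set
\[
\kappa=\kappa_0\,\sigma_1^{\,n-\gamma}f^{\,5Mn-\alpha}\ell^{\,2Mn-\beta}.
\]
This is an invariant of degree $nH$. Since $5>2\cdot2$, property (i) shows
that $\kappa$ and all $\kappa D^i(b)$ lie in $A\otimes R$ for large $n$.
Then $\theta_{\kappa t}$ preserves $A\otimes R'$ and its grading by
$\Z^3/\Z H$. So it restricts to $A\otimes B$.

Suppose that it fixes $B$. Then so does $\theta$. The field $\Frac(R)$ is
generated over $\Frac(B)$ by the invariants $\sigma_1,\tau,u_1$, so
$\theta$ fixes every $y_j$. As $f$ is invariant,
$\sum(\theta(a_j)-a_j)y_j=0$. The $y_j$ are algebraically independent over
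$A'\otimes\K(P)$, so $\theta$ fixes $W$. This contradicts (ii).
\end{proof}

We can now prove the second assertion of Theorem A. If $\trdeg(A)=2$ and
$\ak(A)=\K$, then $A$ satisfies the hypothesis of the following lemma,
which holds in any dimension.

\begin{lemma}
Let $A$ be an affine domain with nontrivial exponential maps $\f$ and
$\psi$ such that $A^\f\ne A^\psi$. Then there is a smooth rigid affine
domain $B$ with $B\not\subseteq\ak(A\otimes B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:facts}, neither ring of invariants contains the other.
Take $a\in A^\f\setminus A^\psi$ and $a'\in A^\psi\setminus A^\f$, and
replace $\psi_t$ by $\psi_{a't}$. Let $W$ be the span of the coefficients
of $\psi(a)$. The leading coefficient is divisible by $a'$, so $\f$ does
not fix $W$.

Let $P=\PP^1$ with coordinate $x$, and let $\MM=\OO(1+\deg_\psi a)$. Put
$F_1=\psi_x(a)$ and $F_2=xF_1$. This pair is admissible, since
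$F_\lambda=(\lambda_1+\lambda_2x)F_1$ and the values of $F_1$ span $W$.
The automorphism $\psi_x$ of $A\otimes\K(x)$ preserves $W\otimes\K(x)$.
Hence $\theta=\psi_x\f\psi_x^{-1}$ fixes $F_1$ but does not fix $W$. Apply
Lemmas~\ref{L:rigid} and~\ref{L:action} with $A'=A$ and $\mu=0$.
\end{proof}

\section{Proof of Theorem B}
Let $C$ be an elliptic curve with origin $o$, taken ordinary if $\K$ has
positive characteristic. Let $V=C^{(3)}$ be the smooth variety of
effective divisors of degree 3 on $C$. The sum map $\pi:V\to C$ is a
$\PP^2$-bundle, whose fibers $\Phi_c$ are the complete linear systems of
degree 3. For $a\in C$, let $E_a\subset V$ consist of the divisors which
contain $a$, and put $E=E_o$. Each $E_a$ meets each fiber in a line. Its
pullback to $C^3$ is the sum of the three pullbacks of the point $a$. So
$E$ is ample and $E^3=1$.

Let $A$ be the coordinate ring of the smooth affine threefold
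$X=V\setminus E$. The generic fiber of $X\to C$ has coordinate ring
$\K(C)[x_1,x_2]$, and the degree of a polynomial is the order of its pole
along $E$.

\begin{lemma}\label{L:sym}
$A$ is rigid.
\end{lemma}

\begin{proof}
Suppose that $\f$ is a nontrivial exponential map on $A$. Every map from
the affine line to $C$ is constant, so $\f$ extends to $\K(C)[x_1,x_2]$
and fixes $\K(C)$. Apply Lemma~\ref{L:gr} to the total degree. By
Lemma~\ref{L:facts}(c), the graded ring of $\bar\f$-invariants is
generated by a coordinate, and hence by a linear form. This form defines a
section $\Sigma$ of the ruled surface $E\to C$.

An invariant in $A$ of degree $m$ gives a nonzero section of
$\OO(mE)|_E$, whose divisor is $m\Sigma$ plus a sum of fibers.
Numerically, $\Sigma$ is $E|_E$ plus $j$ fibers for some $j\in\Z$, and
$\Sigma^2=1+2j$. The surface $E\cong C^{(2)}$ is a finite quotient of an
abelian surface, so it has no curve of negative self-intersection. Thus
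$j\ge0$, and no fibers can occur in our divisor. So the leading form of an
invariant of degree $m$ is unique up to a factor in $\K$. The invariants
of degree at most $m$ therefore form a space of dimension at most $m+1$.
This is impossible, since $\trdeg(A^\f)=2$.
\end{proof}

It remains to find the data required in Lemma~\ref{L:action}. The divisor
$E_a-E$ has degree 0 on fibers, so its class comes from $C$. Restriction
to the section $c\mapsto\{c,b,-b\}$, with $b$ general, shows that
$E_a-E\sim\Phi_a-\Phi_o$. For $0\le j\le d$, it follows that
\[
jE_a+(d-j)E+\Phi_{-ja}\sim dE+\Phi_o.
\]
Put $\FF=\pi_*\OO(E)$, so that $\pi_*\OO(dE)=\Sym^d\FF$. For $a\ne o$, let
$s_{a,j}$ be a section of $(\Sym^d\FF)(o)$ whose divisor on $V$ is the
left side above. As a rational function, $s_{a,1}$ has degree 1 in
$x_1,x_2$, and $s_{a,j}\in\K(C)\,s_{a,1}^{\,j}$.

Fix a large integer $d$. In characteristic 0, put $\Ss=\Sym^d\FF$ and
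$J=\{4,\dots,d\}$. In characteristic $p$, take $d$ to be a power of $p$
and put $J=\{d\}$. In this case let $\Ss\subseteq\Sym^d\FF$ be the
subbundle generated by $d$th powers, which is an iterated Frobenius
pullback of $\FF$. In both cases $s_{a,j}\in H^0(\Ss(o))$ for $j\in J$.

\begin{lemma}\label{L:span}
If $d$ is large enough, then the following hold.
\begin{enumerate}
\item[(a)] $H^1(C,\Ss(-3o))=0$.
\item[(b)] For each $c\in C$, the sections $s_{a,j}$ with $j\in J$ and
$-ja=c$ generate the sheaf $\Ss(o-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): In characteristic 0 this is Serre vanishing on $V$. In characteristic
$p$, choose $d_0$ such that $(\Sym^{d_0}\FF)(-o)$ is globally generated.
Its Frobenius pullback $(\Sym^{d_0}\Ss)(-d\,o)$ is then globally
generated, so every quotient line bundle of $\Ss$ has degree at least
$d/d_0$. For $d>3d_0$ there is thus no nonzero map $\Ss\to\OO(3o)$, and
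Serre duality applies.

(b): Fix a fiber of $\pi$, and let $\ell_a$ be a linear form defining the
line cut out on it by $E_a$. The map $a\mapsto[\ell_a]$ embeds $C$ as a
cubic in the dual plane. As a section of $\Ss(o-c)$, the element $s_{a,j}$
takes the value $\ell_a^j\ell_o^{d-j}$ on this fiber, up to a nonzero
scalar.

In characteristic $p$, the equation $-da=c$ has $d$ solutions because $C$
is ordinary. At least four of them differ from $o$, and four points of the
cubic are never collinear. So the corresponding $\ell_a^d$ span the fiber
of $\Ss$.

In characteristic 0, let $\epsilon$ be a linear functional on the fiber of
$\Ss$ which kills all the given values. For $j\in J$, the form
$\ell\mapsto\epsilon(\ell^j\ell_o^{d-j})$ has degree $j$ and vanishes at
$j^2-1>3j$ points of the cubic. Hence it vanishes on the whole cubic. Take
a general line through $[\ell_o]$, meeting the cubic again at $[\ell_a]$
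and $[\ell_{a'}]$. Among the binary forms of degree $d$ in
$\ell_a,\ell_{a'}$, the functional $\epsilon$ kills all multiples of
$\ell_a^4$ and all multiples of $\ell_{a'}^4$. For $d\ge7$ these span all
such forms. Thus $\epsilon(\ell^d)=0$ for general $\ell$, and so
$\epsilon=0$.
\end{proof}

Let $W=H^0(\Ss(-o))\subseteq A$. Let $A'$ be the coordinate ring of the
affine variety $X\setminus\Phi_o$, and let $\mu\in A'$ be a function on
$C$ whose only pole is a double pole at $o$. The elements of $W$ vanish on
$X\cap\Phi_o$, so property (i) of Lemma~\ref{L:action} holds. The exact
sequence
\[
0\to\Ss(-3o)\to\Ss(-o)^{\oplus2}\xrightarrow{(1,\mu)}\Ss(o)\to0
\]
and Lemma~\ref{L:span}(a) give $H^0(\Ss(o))=W+\mu W$. By
Lemma~\ref{L:span}(b), $W$ therefore spans the generic fiber of $\Ss$. In
particular $\K(C)W$ contains $x_1^d$ and $x_2^d$.

Let $Q$ be the set of triples $(a,F_1,F_2)\in(C\setminus o)\times W\times W$
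such that $F_1+\mu F_2$ is a linear combination of the $s_{a,j}$ with
$j\in J$. For fixed $a$ these sections are linearly independent, so $Q$ is
a vector bundle over $C\setminus o$. Let $\Pi$ be the linear span of its
image in $W\oplus W$. Then $\Pi$ consists of the pairs for which
$F_1+\mu F_2$ lies in the span $U$ of all $s_{a,j}$ with $a\neq o$ and
$j\in J$.

\begin{lemma}\label{L:onto}
For each nonzero $\lambda\in\K^2$, the map $\Pi\to W$ sending $(F_1,F_2)$
to $F_\lambda=\lambda_1F_1+\lambda_2F_2$ is surjective.
\end{lemma}

\begin{proof}
Extend $\lambda$ to a basis $\lambda,\lambda'$ of $\K^2$. Then
$F_1+\mu F_2=\mu_1F_\lambda+\mu_2F_{\lambda'}$ for a suitable basis
$\mu_1,\mu_2$ of $H^0(\OO(2o))$. Let $Z=c_1+c_2$ be the divisor of the
section $\mu_2$. By Lemma~\ref{L:span}(b) with $c=c_2$, the image of $U$
in $\Ss(o)/\Ss(o-Z)$ contains $\Ss(o-c_2)/\Ss(o-Z)$. By the same lemma
with $c\ne c_2$, the space $U$ maps onto $\Ss(o)/\Ss(o-c_2)$. So $U$ maps
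onto $\Ss(o)/\Ss(o-Z)$.

Given $F\in W$, choose $s\in U$ which agrees with $\mu_1F$ on $Z$. Then
$s=\mu_1F+\mu_2F'$ with $F'\in W$. The pair with $F_\lambda=F$ and
$F_{\lambda'}=F'$ belongs to $\Pi$.
\end{proof}

Since $Q$ is irreducible, we can choose finitely many of its points which
satisfy $F_1+\mu F_2\ne0$ and whose images span $\Pi$. Pass an irreducible
curve through the corresponding points of the projectivization of $Q$, and
let $P$ be its smooth projective model. The map from $P$ to the projective
space of lines in $W\oplus W$ is nonconstant. It is given by a globally
generated line bundle $\MM$ of positive degree and a pair
$F_1,F_2\in W\otimes H^0(\MM)$. This pair is admissible by
Lemma~\ref{L:onto}. Let $B$ be the domain attached to it in
Section~\ref{S:family}.

Only property (ii) of Lemma~\ref{L:action} is left to check. The generic
point of $P$ gives a point $a\ne o$ of $C$ over $\K(P)$. By construction,
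$\Delta$ is a nonzero polynomial over $\K(P\times C)$ in $s_{a,1}$, which
has degree 1 in $x_1,x_2$. Translation along the level lines of $s_{a,1}$
is a nontrivial exponential map on $\K(P\times C)[x_1,x_2]$ which fixes
$\K(P)$, $\mu$ and $\Delta$. After multiplying $t$ by a common denominator
from $\OO(C\setminus o)\otimes\K(P)$, we can restrict it to
$A'\otimes\K(P)$. It does not fix $W$, because $\K(C)W$ contains $x_1^d$
and $x_2^d$.

Lemma~\ref{L:action} now shows that $A\otimes B$ is not rigid. The smooth
affine domains $A$ and $B$ are rigid by Lemmas~\ref{L:sym}
and~\ref{L:rigid}. This proves Theorem B.

\end{document}
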